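\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\vol}[1]{\operatorname{vol}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\iprod}[2]{\langle#1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{On the maximal sections of rectangular boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the largest volume of a $k$-dimensional section of an $n$-dimensional
rectangular box, for all $n$, $k$ and all side lengths. We show that every
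maximal central section is a product of diagonals of complementary faces. As a
consequence, we obtain the optimal upper bound on the marginal densities, in
every dimension, of a random vector whose coordinates are independent and have
densities with arbitrary prescribed bounds.
\end{abstract}

\maketitle

\section{Introduction}

Sections of the cube $[-1,1]^n$ are a basic test case for sharp volume
inequalities. By a theorem of J.~Vaaler \cite{Vaa}, a central $k$-dimensional
section has volume at least $2^k$. K.~Ball \cite{Ball86,Ball89} proved that its
volume is at most
\[
2^k\min\bigl\{(n/k)^{k/2},\,2^{(n-k)/2}\bigr\},
\]
which is exact when $k$ divides $n$ or $n\le 2k$. G.~Ivanov \cite{Iva}
conjectured that the maximum is always attained at an affine cube. Ivanov and
I.~Tsiutsiurupa \cite{IT} proved this for $k=2$, and Vu Khac Ky \cite{Vu} has
recently proved it for all $k$.

The same question for the box $\Pi_a=\prod_{i=1}^n[-a_i,a_i]$ is the geometric
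form of a problem in probability: how concentrated can a linear image of
independent random variables with bounded densities be? This problem goes back
to B.~Rogozin \cite{Rog} for sums, and to M.~Rudelson and R.~Vershynin
\cite{RV} for general linear maps. G.~Livshyts, G.~Paouris and P.~Pivovarov
\cite{LPP} extended both bounds of Ball to boxes, but these extensions do not
determine the maximum.

We solve the problem for all boxes. For $w\in(0,\infty)^n$, write
$w(I)=\sum_{i\in I}w_i$ and
\[
\Phi_k(w)=\max\; w(I_1)\cdots w(I_k),
\]
where the maximum is over all partitions of $[n]=\{1,\dots,n\}$ into $k$
non-empty blocks. A partition attaining it is called \emph{optimal}.

\begin{thm}\label{thm:main}
Let $n\ge k\ge1$ and $a_1,\dots,a_n>0$. Every $k$-dimensional subspace
$H\subset\R^n$ satisfies
\[
\vol{k}(\Pi_a\cap H)\le 2^k\sqrt{\Phi_k(a_1^2,\dots,a_n^2)}.
\]
Equality holds if and only if $H$ is spanned by the $k$ vectors
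$\sum_{i\in I_j}\pm a_ie_i$, for some signs and some optimal partition
$I_1,\dots,I_k$.
\end{thm}

Equal sides give the theorems of \cite{Ball86,IT,Vu}. No simpler formula should
be expected, since already the evaluation of $\Phi_2$ contains the NP-complete
partition problem. The probabilistic form is the following; the case of equal
$M_i$ is in \cite{Vu}.

\begin{thm}\label{thm:density}
Let $X_1,\dots,X_n$ be independent real random variables with densities bounded
by $M_1,\dots,M_n$. The orthogonal projection of $(X_1,\dots,X_n)$ onto any
subspace of dimension $d<n$ has density at most
\[
M_1\cdots M_n\sqrt{\Phi_{n-d}(M_1^{-2},\dots,M_n^{-2})}.
\]
This bound is attained for every choice of $n$, $d$ and $M_1,\dots,M_n$.
\end{thm}

For the cube, the range $n\le2k$ is treated by Fourier analysis, and in the
range $n>2k$ the argument of \cite{Vu} uses that all blocks have one of two
consecutive sizes. For a box, blocks of all sizes occur together and there is no
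such separation. We combine two new volume estimates. The first is a
Brascamp--Lieb inequality for slabs with an explicit remainder. Put
\begin{equation}\label{eq:omega}
\omega(s)=\frac2\pi\int_0^{\pi/2}\frac{s^2\sin^2\alpha}{1+s\sin\alpha}\,d\alpha,
\qquad 0\le s\le1.
\end{equation}

\begin{thm}\label{thm:BL}
Let unit vectors $u_i\in\R^k$ and numbers $c_i>0$ satisfy
$\sum c_iu_i\otimes u_i=I_k$, and let $\theta_{ij}$ be the angle between $u_i$
and $u_j$. For any $h_i>0$, the body
$K=\{x:|\iprod{x}{u_i}|\le h_i\text{ for all }i\}$ satisfies
\[
2\log\frac{\vol{k}K}{\prod_i(2h_i)^{c_i}}
\le-\sum_{i\ne j}c_ic_j\cos^2\theta_{ij}\;\omega(\sin\theta_{ij}).
\]
\end{thm}

Here $\omega(s)\ge(4/\pi-1)s^2\ge0.273s^2$. An inequality of this form, with
$s^2/10$ in place of $\omega(s)$, was introduced in \cite{Vu}. Our proof needs
the larger constant, and even that does not suffice for sections of small
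codimension. The second estimate, Lemma~\ref{lem:fourier}, supplies what is
missing. It extends a strengthened form of Ball's Fourier bound to all sections.

\section{Definitions and Preliminaries}

We use a weighted version of the language of frames from \cite{IT}.

\begin{definition}
A \emph{frame} $S=(v_i,w_i)_{i\in[n]}$ consists of vectors $v_i$ spanning $\R^k$
and weights $w_i>0$. We put
\[
\Box(S)=\bigcap_i\{x:|\iprod{x}{v_i}|\le1\},\quad
A_S=\sum_iw_iv_i\otimes v_i,\quad
F(S)=4^{-k}\bigl(\vol{k}\Box(S)\bigr)^2\det A_S.
\]
The frame is \emph{tight} if $A_S=I_k$.
\end{definition}

Invertible linear maps of the vectors do not change $F$, so any frame can be made
tight. For a tight frame, $x\mapsto(\sqrt{w_i}\iprod{x}{v_i})_i$ is an isometry
onto a subspace $H\subset\R^n$. It takes $\Box(S)$ to $\Pi_a\cap H$ with
$a_i^2=w_i$, and every $H$ arises in this way. Thus Theorem~\ref{thm:main} reads
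as follows.

\begin{thm}[Frame version of Theorem~\ref{thm:main}]\label{thm:frame}
Every frame satisfies $F(S)\le\Phi_k(w)$. In the case of equality, the vectors
$v_i$ take exactly $k$ values up to sign.
\end{thm}

Indeed, if the vectors take $k$ values up to sign, on the index sets
$I_1,\dots,I_k$, then $F(S)=\prod_jw(I_j)$.

For a tight frame with non-zero vectors we write
\[
h_i=1/|v_i|,\qquad u_i=h_iv_i,\qquad c_i=w_i/h_i^2 .
\]
Then $\sum c_iu_i\otimes u_i=I_k$, whence
\begin{equation}\label{eq:c}
0<c_i\le1,\qquad \sum_ic_i=k,\qquad
\sum_{j:\,j\ne i}c_ic_j\cos^2\theta_{ij}=c_i(1-c_i).
\end{equation}

The function $\omega(s)/s^2$ decreases and $\omega(1)=4/\pi-1$. The
Cauchy--Schwarz inequality in \eqref{eq:omega} gives
$2\omega(s)\ge s^2/(1+\frac{8}{3\pi}s)$. Hence, for $0<s\le1$,
\begin{equation}\label{eq:omegabounds}
\omega(s)>0.273s^2\qquad\text{and}\qquad 2\omega(s)\ge\frac{s^2}{1+0.85s}.
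\end{equation}

Let $\Psi(p)=\frac{\sqrt p}{\pi}\int_\R|\frac{\sin t}{t}|^p\,dt$ for $p>1$.
We have $\Psi(2)^2=2$, and H.~K\"onig and A.~Koldobsky \cite{KK} proved that
$\Psi(p)^2\le6/\pi$ for $p\ge9/4$. It follows that
\begin{equation}\label{eq:KK}
\log\Psi(p)^2\le\log2-0.046\,(1-2/p),\qquad p\ge2.
\end{equation}
For $p\ge9/4$, use $\log(\pi/3)>0.046$. On $[2,9/4]$, the function
$\log(\Psi(p)^2/p)$ is convex by H\"older's inequality, so
$\log\Psi(p)^2\le\log2+(p-2)(\frac12-4\log\frac98-0.184)\le\log2-0.15(p-2)$.

The following functions on $[0,1]$ are used throughout:
\begin{gather*}
\eta(c)=\min\{0.273c,\;0.364c^2\},\qquad \rho(c)=c(1-c)\eta(c),\\
\phi(c)=0.046\,(2c-1)\min\{c,1-c\},\\
G(c)=\begin{cases}-c\log(2c)-(1-c)\log(1-c),&c\le1/2,\\
(1-c)\log2,&c\ge1/2.\end{cases}
\end{gather*}
The two branches of $\eta$ meet at $3/4$. The functions $G$ and $\phi$ are
differentiable at $1/2$, and $G$ is concave.

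\section{Operations on frames}

Let $w^{ij}$ be obtained from $w$ by replacing $w_i$ and $w_j$ with the single
weight $w_i+w_j$. Then $\Phi_k(w^{ij})\le\Phi_k(w)$. Also, $\Phi_k$ is strictly
increasing in each weight.

If $v_j=\lambda v_i$ with $|\lambda|\le1$, we may delete $v_j$ and give $v_i$ the
weight $w_i+\lambda^2w_j$. We call this \emph{merging}. It preserves $F$ and does
not increase $\Phi_k$, and it strictly decreases $\Phi_k$ if $|\lambda|<1$.

\begin{definition}
A frame is \emph{exceptional} if $n>k$, its vectors are pairwise linearly
independent, and $F(S)\ge\Phi_k(w)$.
\end{definition}

\begin{lemma}\label{lem:reduction}
If no frame with at most $n$ vectors is exceptional, then
Theorem~\ref{thm:frame} holds for all frames with at most $n$ vectors.
\end{lemma}
\begin{proof}
Let $F(S)\ge\Phi_k(w)$ and merge as long as possible. The result is not
exceptional, so it has $k$ vectors and satisfies $F=\Phi_k$. Hence
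$F(S)=\Phi_k(w)$, and $|\lambda|=1$ at every step.
\end{proof}

\begin{lemma}\label{lem:truncate}
Let $n>k$. Without decreasing $F(S)/\Phi_k(w)$, the weights can be changed so
that
\begin{equation}\label{eq:normal}
\sum_iw_i=k\qquad\text{and}\qquad\max_iw_i\le1.
\end{equation}
\end{lemma}
\begin{proof}
Replace $w_i$ by $\min\{w_i,t\}$, and lower $t$ from $\max w_i$ until the total
weight is at least $kt$. This happens because $n>k$. Before that moment, the
lightest block of any partition weighs less than $t$. So an index of weight $t$
is alone in its block in every optimal partition: otherwise, move its companions
to the lightest block. Thus, while exactly $m$ weights equal $t$, $\Phi_k$ is
proportional to $t^m$. By the Cauchy--Binet formula, $F$ is a polynomial in $t$
of degree at most $m$ with non-negative coefficients. So the ratio does not
decrease. Finally, rescale all the weights.
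\end{proof}

\begin{lemma}\label{lem:ratio}
If $k\ge2$ and \eqref{eq:normal} holds, then
$\Phi_{k-1}(w^{ij})\le\min\{4,\,w_i^{-1}+w_j^{-1}\}\,\Phi_k(w)$.
\end{lemma}
\begin{proof}
Take a partition into $k-1$ blocks in which $i$ and $j$ lie together. Making $i$
a new block multiplies the product by at least $w_iw_j/(w_i+w_j)$.

For the other bound, build a new block gradually. While it weighs less than
$1/2$, some old block has weight $L>1$, and its least weight is $x\le L/2$. If
$x\ge1/2$, undo all earlier moves and make this index the new block; the product
is multiplied by at least $x/2\ge1/4$. Otherwise move it to the new block, which
multiplies the product of the old blocks by $1-x/L\ge4^{-x}$. If the first case
never occurs, we stop with a new block of weight $y\in[1/2,1)$, and
$y4^{-y}\ge1/4$.
\end{proof}

\section{Two volume estimates}

\subsection{Gaussian transport}
The next lemma and its proof are due to Vu \cite{Vu}.

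\begin{lemma}\label{lem:Vu}
Let $\sum c_iu_i\otimes u_i=I_k$ and $\beta(z)=|z|-1+e^{-|z|}$. For real $z_i$,
\[
\log\det\sum_ic_ie^{z_i}u_i\otimes u_i\ge\sum_ic_iz_i+
\sum_{i<j}c_ic_j\cos^2\theta_{ij}\,\beta(z_i-z_j).
\]
\end{lemma}
\begin{proof}
Replace $z_i$ by $\min\{z_i,t\}$. The two sides agree for $t\le\min z_i$. Put
$B=\sum_{z_i>t}c_iu_i\otimes u_i$ and
$X=\sum_ic_ie^{\min\{z_i-t,0\}}u_i\otimes u_i$. The derivatives of the two sides
in $t$ are $\tr BX^{-1}$ and $\tr B(2I_k-X)$, and $X^{-1}\succeq2I_k-X$.
\end{proof}

In \cite{Vu}, this lemma is applied to F.~Barthe's transport \cite{Bar} at a
random point of $K$, and the result is then compared with a Gaussian vector. We
transport in the opposite direction. The lemma is then applied to an exactly
Gaussian vector, and the loss in the comparison disappears.

\begin{proof}[Proof of Theorem~\ref{thm:BL}]
Let $Z$ be a standard Gaussian vector in $\R^k$ and $Z_i=\iprod{Z}{u_i}$. By the
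Brenier--McCann theorem, there is a convex function $\varphi$ such that
$\nabla\varphi(Z)$ is uniform in $K$. Its Alexandrov Hessian $D$ satisfies
$\det D(x)=(2\pi)^{-k/2}e^{-|x|^2/2}\vol{k}K$ almost everywhere, see \cite{McC}.
Hence
\[
\E\log\det D(Z)=\log\vol{k}K-\tfrac k2\log(2\pi)-\tfrac k2.
\]
On almost every line parallel to $u_i$, the function $\iprod{\nabla\varphi}{u_i}$
is non-decreasing with values in $[-h_i,h_i]$. So the integral of
$\iprod{Du_i}{u_i}$ along the line is at most $2h_i$, and
\[
\E\,e^{Z_i^2/2}\iprod{D(Z)u_i}{u_i}\le2h_i/\sqrt{2\pi}.
\]
Put $z_i=Z_i^2/2-\log h_i$ and $M=\sum c_ie^{z_i}u_i\otimes u_i$. Then
$\E\tr MD(Z)\le2k/\sqrt{2\pi}$. The arithmetic--geometric mean inequality and
Jensen's inequality give $\E\log\det MD(Z)\le k\log(2/\sqrt{2\pi})$, that is,
\begin{equation}\label{eq:gauss}
\log\bigl(2^{-k}\vol{k}K\bigr)\le\tfrac k2-\E\log\det M.
\end{equation}

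We apply Lemma~\ref{lem:Vu}. We have $\E\sum c_iz_i=k/2-\sum c_i\log h_i$. The
variable $(Z_i^2-Z_j^2)/2$ has the law of $sg_1g_2$, where $s=\sin\theta_{ij}$
and $g_1,g_2$ are independent standard Gaussians. Since this law is symmetric and
$\beta$ is even and convex, $\E\beta(z_i-z_j)\ge\E\beta(sg_1g_2)$. In polar
coordinates $|g_1g_2|=Y\sin\alpha$, where $Y$ is standard exponential and
$\alpha$ is independent and uniform in $[0,\pi/2]$. As
$\E\beta(tY)=t^2/(1+t)$ for $t\ge0$, we get $\E\beta(sg_1g_2)=\omega(s)$.
Substituting into \eqref{eq:gauss} gives the theorem.
\end{proof}

\subsection{The Fourier bound}
Ball's Fourier argument is efficient only when all $c_i\ge1/2$. We remove this
restriction by varying the weights.

\begin{lemma}\label{lem:fourier}
A tight frame with non-zero vectors satisfies
\[
\log F(S)\le\sum_i\bigl(c_i\log w_i+G(c_i)-\phi(c_i)\bigr).
\]
\end{lemma}
\begin{proof}
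We first recall the estimate of \cite{Ball89}. Let $\Pi_a\cap H$ correspond to
$S$. The projection of $e_i$ onto $H^\perp$ has squared length $q_i=1-c_i$.
Fourier inversion and the geometric Brascamp--Lieb inequality in $H^\perp$ give
\[
\frac{\vol{k}(\Pi_a\cap H)}{\prod_i2a_i}
=\frac1{(2\pi)^{n-k}}\int_{H^\perp}\prod_i\frac{\sin a_i\xi_i}{a_i\xi_i}\,d\xi
\le\prod_{i:\,q_i>0}\Bigl(\frac{\Psi(1/q_i)}{2a_i}\Bigr)^{q_i}.
\]
Therefore,
\begin{equation}\label{eq:ball}
\log F(S)-\sum_ic_i\log w_i\le\sum_iq_i\log\Psi(1/q_i)^2.
\end{equation}
Each summand on the right, taken to be $0$ at $q_i=0$, is continuous in
$q_i\in[0,1)$. By \eqref{eq:KK}, it is at most $G(c_i)-\phi(c_i)$ if
$c_i\ge1/2$.

Now fix the vectors. For each $k$-set $J$ indexing a basis, let
$d_J=\det(v_j)_{j\in J}^2$. Non-negative weights $w$ with $\det A_S>0$ define a
probability measure $\mu_w(J)=d_J\prod_{j\in J}w_j/\det A_S$. Differentiating the
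Cauchy--Binet formula shows that $\mu_w(i\in J)$ is the number $c_i$ of the
corresponding tight frame, and that $\mu_w(i,j\in J)\le c_ic_j$ for $i\neq j$.
Moreover,
\[
\log\det A_S-\sum_ic_i\log w_i=\mathcal E(\mu_w),\qquad\text{where}\quad
\mathcal E(\mu)=\sum_J\mu(J)\log\frac{d_J}{\mu(J)}.
\]
Let $\mathcal M$ be the closure of the set of all $\mu_w$, and put
$c_i(\mu)=\mu(i\in J)$. It suffices to show that the continuous function
\[
\mathcal D(\mu)=2\log\bigl(2^{-k}\vol{k}\Box(S)\bigr)+\mathcal E(\mu)
-\sum_iG(c_i(\mu))+\sum_i\phi(c_i(\mu))
\]
is non-positive on $\mathcal M$. Among its maximizers, take $\mu$ with the
largest $\sum c_i(\mu)^2$.

Suppose that $0<c_j(\mu)<1/2$. For $t\in[0,1/2]$, let
\[
\mu_t=(1-t)\,\mu(\,\cdot\mid j\notin J)+t\,\mu(\,\cdot\mid j\in J).
\]
This amounts to rescaling the $j$-th weight, so $\mu_t\in\mathcal M$. We have
$c_j(\mu_t)=t$. The other $c_i(\mu_t)$ are affine in $t$, with non-positive
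slopes that sum to $-1$. The squares of these slopes therefore sum to at most
$1$. Since $\phi''=0.184$ on $(0,1/2)$ and $\phi''=-0.184$ on $(1/2,1)$, the sum
$\sum_i\phi(c_i(\mu_t))$ is convex. Also, $\mathcal E(\mu_t)-G(t)$ is affine and
$G$ is concave. Thus $\mathcal D(\mu_t)$ is convex with an interior maximum, so
it is constant. But $\sum c_i(\mu_t)^2$ is strictly convex, which contradicts the
choice of $\mu$.

Hence every $c_i(\mu)$ lies in $\{0\}\cup[1/2,1]$. Approximate $\mu$ by measures
$\mu_w$. We may take $w_i=0$ whenever $c_i(\mu)=0$, since this conditions on an
event whose probability tends to one. Deleting these vectors can only enlarge
$\Box(S)$. Applying \eqref{eq:ball} to the remaining vectors and passing to the
limit, we get $\mathcal D(\mu)\le0$.
\end{proof}

\section{Properties of a minimal counterexample}\label{sec:minimal}

In this section, $S$ is an exceptional frame with the least possible number of
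vectors. In particular, $k\ge2$. By Lemma~\ref{lem:truncate}, we may assume that
it is tight and satisfies \eqref{eq:normal}. By Lemma~\ref{lem:reduction},
Theorem~\ref{thm:frame} holds for frames with fewer vectors. So if $S'$ is a
frame obtained by replacing $v_i$ and $v_j$ with one vector of weight $w_i+w_j$,
then
\begin{equation}\label{eq:compare}
F(S')\le\Phi_k(w^{ij})\le\Phi_k(w)\le F(S).
\end{equation}
Write $K=\Box(S)$. The first replacement that we use comes from \cite{IT}.

\begin{lemma}\label{lem:heights}
For all $i,j$ we have $h_i^2(1-c_i\sin^2\theta_{ij})\le h_j^2$. Moreover,
$h_i^2(1-c_i)\le1$ and $h_i^2c_i\le1$.
\end{lemma}
\begin{proof}
Let $i\ne j$. Replacing $v_i$ by $v_j$ can only enlarge $K$. By
\eqref{eq:compare}, the new determinant is at most $1$. It equals
$1-c_i+c_ih_i^2h_j^{-2}(1-c_i\sin^2\theta_{ij})$, which gives the first
inequality. Since $\sum c_jh_j^2=\sum c_j$, some $h_j$ is at most $1$, and the
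second follows. The third is $w_i\le1$.
\end{proof}

Fix two indices, say $1$ and $2$, with $c_1\ge c_2$. Choose the signs of the
vectors so that $\theta=\theta_{12}\in(0,\pi/2]$, and put
\begin{gather*}
s=\sin\theta,\qquad c=c_1+c_2,\qquad \nu=\frac{c_1c_2}{c^2}\le\frac14,\qquad
t=1-2\nu(1-\cos\theta),\\
h^2=\frac{w_1+w_2}{c},\qquad R=\min\{4,\,w_1^{-1}+w_2^{-1}\},\\
B=\sqrt R\,h\tan\frac\theta2,\qquad X=c-c_1c_2s^2\Bigl(1+\frac1t\Bigr).
\end{gather*}
The second replacement cuts off the two corners formed by the slabs. The idea of
making such a cut and bounding the lost volume by induction is taken from
\cite{Vu}.

\begin{lemma}\label{lem:wedge}
We have $B\ge\min\{X,1\}$.
\end{lemma}
\begin{proof}
We may assume $X>0$. Let $f$ be the density of the projection of the uniform
measure on $K$ onto the plane spanned by $u_1,u_2$. Take $x\neq0$ in this plane,
and a unit vector $z\perp x$ in it. Projecting the vectors onto $z^\perp$ gives a
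tight frame generating $K\cap z^\perp$, in which the first two vectors can be
merged. By minimality and Lemma~\ref{lem:ratio},
\[
4^{1-k}\vol{k-1}(K\cap z^\perp)^2\le\Phi_{k-1}(w^{12})\le RF(S).
\]
So the integral of $f$ over the line through $x$ is at most $\sqrt R/2$. Since
$f$ is even and log-concave,
\begin{equation}\label{eq:f}
f(x)\le\frac{\sqrt R}{4|x|}.
\end{equation}

Let $e=(c_1u_1+c_2u_2)/c$, so that $|e|^2=t$. Replace $v_1,v_2$ by the vector
$e/(th)$ with weight $w_1+w_2$. A computation in the plane gives
\[
\det A_{S'}=1-c+c_1c_2s^2+\frac{ct-c_1c_2s^2}{t^2}=1+\frac{1-t}{t}X.
\]
Let $\delta$ be the proportion of $K$ on which $|\iprod{x}{e}|>th$. By
\eqref{eq:compare} and concavity in $X$,
\[
\delta\ge1-\Bigl(1+\frac{1-t}tX\Bigr)^{-1/2}\ge\min\{X,1\}\,(1-\sqrt t).
\]

On the other hand, consider the planar angle
$\{\iprod{x}{u_1}\le h_1,\ \iprod{x}{u_2}\le h_2\}$. At its vertex,
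$\iprod{x}{e}$ equals $y_0=(c_1h_1+c_2h_2)/c\le h$. For $y\le y_0$, its part with
$\iprod{x}{e}\ge y$ has area $(y_0-y)^2/(2\nu s)$. Using \eqref{eq:f} and
$|x|\ge\iprod{x}{e}/\sqrt t$, we get
\[
\delta\le2\int_{th}^h\frac{\sqrt{Rt}}{4y}\cdot\frac{h-y}{\nu s}\,dy
=B\sqrt t\Bigl(\frac{\log(1/t)}{1-t}-1\Bigr)\le B(1-\sqrt t).
\]
Here we used $2\nu s\tan(\theta/2)=1-t$ and $\sqrt t\log(1/t)\le1-t$.
\end{proof}

\begin{lemma}\label{lem:angle}
For all $i\ne j$ we have $2\omega(\sin\theta_{ij})>\eta(c_i)+\eta(c_j)$.
\end{lemma}
\begin{proof}
Suppose that $2\omega(s)\le E:=\eta(c_1)+\eta(c_2)$. By
\eqref{eq:omegabounds},
\begin{equation}\label{eq:sE}
s^2<c/2\qquad\text{and}\qquad s^2/(1+0.85s)\le E.
\end{equation}
We shall contradict Lemma~\ref{lem:wedge}.

We first bound $c$. The operator $I_k-c_1u_1\otimes u_1-c_2u_2\otimes u_2$ has
non-negative determinant, so
\begin{equation}\label{eq:minor}
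c-1\le c_1c_2s^2\le c^2s^2/4.
\end{equation}
Hence $8(c-1)<c^3$. As $c\le2$, this gives $c<\sqrt5-1<1.24$. On a segment
$c_1+c_2=C\in[1,1.24]$, piecewise convexity shows that $E$ is largest at
$c_1=3/4$ or $c_1=1$. With $C=1.24$ we get $E\le0.294$, then $s\le0.682$ by
\eqref{eq:sE}, and then $c\le1.16$ by \eqref{eq:minor}. With $C=1.16$ we get
$E\le0.2824$ and $s\le0.665$.

Next we bound $B$. Put $\kappa=Rh^2/4$, $N^2=c_1^2+c_2^2$ and
$q(s)=(1+0.85s)/(1+\sqrt{1-s^2})^2$. By \eqref{eq:sE},
\begin{equation}\label{eq:B}
B^2\le4\kappa Eq(s)\le1.456\,\kappa\,q(s)N^2.
\end{equation}
Let $W=w_1+w_2\le2$. If $W\le4/3$, then $RW\le16/3$. If $W\ge4/3$, then
$w_1w_2\ge W-1$ gives $RW\le W^2/(W-1)\le16/3$. Thus $\kappa c\le4/3$.
Also $\kappa\le\max\{h_1^2,h_2^2\}$. If $\kappa>4/3$, then $c<1$, and
Lemma~\ref{lem:heights} yields
\begin{equation}\label{eq:kappa}
1/\kappa\ge\max\bigl\{c_1,\;1-c_1,\;(1-c_2)(1-c_1s^2)\bigr\}.
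\end{equation}
In this case $c_1\le1/\kappa$ and $c\le4/(3\kappa)$, so
$E\le0.364N^2\le0.364\cdot10/(9\kappa^2)$. With \eqref{eq:sE}, we obtain the
following upper bounds.
\[
\begin{array}{c||c|c|c}
 &E&s&q(s)\\ \hline
\kappa\le4/3&0.2824&0.665&0.513\\
4/3<\kappa\le1.5&0.2275&0.584&0.456\\
1.5<\kappa\le1.65&0.1798&0.508&0.414\\
1.65<\kappa&0.1486&0.454&0.388
\end{array}
\]
In the last row $\kappa\le7/4$. Otherwise $3/7<c_1<4/7$ and $c_2<1/3$, so
$(1-c_2)(1-c_1s^2)>0.58>4/7$, contrary to \eqref{eq:kappa}. In every row we now
have $1.456\,\kappa\,q(s)\max\{1,c\}<1$. Since
$N=c\sqrt{1-2\nu}\le c(1-\nu)$, inequality \eqref{eq:B} gives
\begin{equation}\label{eq:Bfinal}
B<\frac{c(1-\nu)}{\sqrt{\max\{1,c\}}}.
\end{equation}
In particular $B<1$ if $c\le1$. If $c>1$, then
$B^2\le\frac{16}3\cdot0.2824\cdot0.513<1$ as well.

Finally, $t\ge(1+\cos\theta)/2\ge0.873$, so $s^2(1+1/t)\le0.95$ and
$X\ge c(1-0.95c\nu)$. If $c\le1$, then $X>B$ by \eqref{eq:Bfinal}. If
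$1\le c\le1.16$, the same follows from
$c^{-1/2}(1-\nu)+0.95c\nu\le1$. The left side here is affine in $\nu$ and convex
in $c$. It is at most $1$ for $\nu=0$, and less than $0.99$ for $\nu=1/4$ and
$c\in\{1,1.16\}$. Thus $B<\min\{X,1\}$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:density}}

Suppose that an exceptional frame exists, and take $S$ as in
Section~\ref{sec:minimal}. Put
\[
U_1=\sum_i\Bigl(c_i\log\frac{w_i}{c_i}-\rho(c_i)\Bigr),\qquad
U_2=\sum_i\bigl(c_i\log w_i+G(c_i)-\phi(c_i)\bigr).
\]
Since $n>k$, some two vectors are not orthogonal. So Theorem~\ref{thm:BL},
Lemma~\ref{lem:angle} and \eqref{eq:c} give $\log F(S)<U_1$.
Lemma~\ref{lem:fourier} gives $\log F(S)\le U_2$. We reach a contradiction by
proving that
\begin{equation}\label{eq:goal}
U_1\le\log\Phi_k(w)\qquad\text{or}\qquad\tfrac12(U_1+U_2)\le\log\Phi_k(w).
\end{equation}
From here on we use only that $n>k$, $0<c_i\le1$ and $\sum c_i=k$. Both
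inequalities are invariant under a common scaling of the weights, so we drop the
normalization \eqref{eq:normal}. The scalar estimates are collected in
Appendix~\ref{sec:app}.

\subsection{Step 1}
Fix an optimal partition. Call a block \emph{multiple} if it has at least two
elements. Let $m$ be the least weight of a block, and let $M$ be the largest
weight of a multiple block. Exchanging subsets $I'\subset I$ and $J'\subset J$ of
two different blocks cannot increase the product, so
\begin{equation}\label{eq:exchange}
\bigl(w(I')-w(J')\bigr)\bigl(w(I\setminus I')-w(J\setminus J')\bigr)\le0.
\end{equation}
Take for $J$ a lightest block and $J'=\emptyset$. We find that a multiple block
$I$ of weight $L$ satisfies
\begin{equation}\label{eq:items}
L-m\le w_i\le m\quad(i\in I),\qquad\text{and hence}\qquad
L\le\frac{|I|}{|I|-1}\,m.
\end{equation}
Exchange arguments of this kind are familiar in fair division, see \cite{BKV}.

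\subsection{Step 2}
\begin{claim}
If $M/m\le20/11$, then $U_1\le\log\Phi_k(w)$.
\end{claim}
\begin{proof}
Put
\[
\chi(x)=x-1-\log x,\qquad \zeta(x)=\chi(x)/x,\qquad
\psi(w)=\inf_{0<c\le1}\bigl(c\chi(w/c)+\rho(c)\bigr)\ge0.
\]
Then $U_1\le\sum_iw_i-k-\sum_i\psi(w_i)$, while
$\log\Phi_k(w)=\sum_iw_i-k-\sum_I\chi(w(I))$. So it suffices to find a scaling in
which every block $I$, of weight $L$, satisfies
\begin{equation}\label{eq:easy}
\sum_{i\in I}\psi(w_i)\ge\chi(L).
\end{equation}

The functions $\chi$ and $\zeta$ decrease on $(0,1]$ and increase on
$[1,\infty)$. For $u\ge0$, let $l_-(u)=\exp(\frac{u}{e^u-1}-1)$ and
$l_+(u)=e^ul_-(u)$. As $u$ grows, $l_-$ decreases from $1$ and $l_+$ increases
from $1$. Directly, $\zeta(l_\pm)=1-u/(l_+-l_-)$ and
$\sqrt{l_-l_+}=\exp(v\coth v-1)\ge1$, where $v=u/2$. Therefore,
\begin{equation}\label{eq:conj}
l_+\ge e^{u/2},\qquad l_+-l_-\ge u,\qquad
\zeta(l_\pm)\le\log\frac{\sinh v}v+v\coth v-1\le\frac{u^2}8.
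\end{equation}
Scale so that $m=l_-(\bar u)$ and $M=l_+(\bar u)$, where
$\bar u=\log(M/m)\le\log(20/11)$. Then $m>m_0:=e^{-0.27}$. For one-element
blocks, \eqref{eq:easy} is Lemma~\ref{lem:psi}(1). Let $I$ be multiple. The case
$L=1$ is trivial.

Suppose that $L=l_+(u)>1$. By \eqref{eq:items} and \eqref{eq:conj}, every weight
$w_i$ in $I$ lies in $[u,m]$. Lemma~\ref{lem:psi} gives
$\psi(w_i)/w_i\ge\min\{\zeta(m),u^2/8\}\ge\zeta(L)$, and \eqref{eq:easy} follows.

Suppose that $L=l_-(u)<1$. If some $i\in I$ has $w_i\ge m_0$ or
$\psi(w_i)\ge\chi(m_0)$, then already $\psi(w_i)\ge\chi(L)$. So we may assume
that the second alternative of Lemma~\ref{lem:psi}(2) holds for all $i\in I$.
Let $x$ be the least weight in a multiple block of weight $M$, and let $d=M-L$.
Then $u\le d\le x\le M/2$. By \eqref{eq:exchange}, no subset of $I$ has weight in
$(x-d,x)$. Adding the elements of weight less than $d$ one at a time, we see that
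their total weight is at most $x-d$. So the elements of weight at least $d$ have
total weight at least $L-x+d\ge M/2\ge l_+(u)/2$. If $u>1/2$, there is only one
such element, and its weight is at least $e^{1/4}/2>0.64$. In either case,
Lemma~\ref{lem:psi}(3) gives
\[
\sum_{i\in I}\psi(w_i)\ge\frac{l_+(u)}2\cdot\frac{u^2e^{-u}}4
=\frac{Lu^2}8\ge\chi(L).\qedhere
\]
\end{proof}

\subsection{Step 3}
From now on $M/m>20/11$. By \eqref{eq:items}, a multiple block of weight $M$ has
exactly two elements. Their weights $x\ge y$ satisfy
\[
m\ge x>\tfrac{10}{11}m,\qquad y>\tfrac9{11}m.
\]

\begin{claim}\label{cl:structure}
A block in which all weights are less than $x$ has two elements, and both weigh
at least $y$.
\end{claim}
\begin{proof}
Such a block is multiple. Let $L$ be its weight. By \eqref{eq:exchange}, none of
its subsets has weight in $(L-y,x)$. For a block of two elements this is the
claim.

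Suppose that it has more elements. Then $L\le3m/2<2y$. Passing to complements, we
see that no subset has weight in $(L-x,y)\cup(L-y,x)=(L-x,x)$. So all its weights
are at most $L-x$. The partial sums must jump over this interval, whence
$L-x\ge2x-L$ and $L\ge3x/2>4m/3$. By \eqref{eq:items}, the block has three
elements, of weights $z_1\ge z_2\ge z_3$. We have $m+z_3\ge L$. Also
$z_2+z_3\ge x$, so $z_2>z:=5m/11$. Using $xy\ge m(M-m)$, we get
\[
(x+z_1)(y+z_2)>m(M-m)+zM+z^2>mM.
\]
Hence $(x+z_1)(y+z_2)(m+z_3)>MLm$. Regrouping this block, the pair and a lightest
block thus increases the product, which is impossible.
\end{proof}

\subsection{Step 4}
\begin{claim}
If $M/m>20/11$, then $\frac12(U_1+U_2)\le\log\Phi_k(w)$.
\end{claim}
\begin{proof}
Put
\[
g(w)=\log\frac{11+9w}{11-w}\quad(0\le w\le1),\qquad g(w)=\log(2w)\quad(w\ge1).
\]
On $[0,1]$ this function is concave, with slopes $10/11$ and $0.55$ at the ends.
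By Lemma~\ref{lem:g}, $\frac12(U_1+U_2)\le\sum_ig(w_i)-k\log2$. So it suffices to
find a scaling in which every block $I$, of weight $L$, satisfies
\begin{equation}\label{eq:hard}
\sum_{i\in I}g(w_i)\le\log(2L).
\end{equation}

For a multiple block, let $b$ be its largest weight and $r=L-b$. If it has at
least three elements, then its least weight is at most $r/2$, so \eqref{eq:items}
and Claim~\ref{cl:structure} give
\begin{equation}\label{eq:three}
b+r/2\le m<1.1b.
\end{equation}
Thus $r\le b$ in every multiple block. Scale so that the maximum of $10b+r$ over
the multiple blocks is $11$, and let it be attained at $(b^*,r^*)$. Then
$1\le b^*\le m$. Also $11\ge10x+y\ge11M/2>10m$, so $m<1.1$. Since $m\ge1$,
one-element blocks satisfy \eqref{eq:hard} with equality.

\emph{The case $b\ge1$.} We must bound the sum of $g$ over the other elements by
$\log(1+r/b)$. If there is one such element, then $r\le1$ and
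$g(r)=\log(1+\frac{10r}{11-r})\le\log(1+r/b)$. If there are several, then by
\eqref{eq:three} the sum is at most $10r/11\le r/(b+r/2)\le\log(1+r/b)$.

\emph{The case $b=1-\eps<1$.} Since $b<b^*$, inequality \eqref{eq:exchange} gives
$r\ge r^*\ge11-10m$. If $b\ge x$, then $10m<11b$, and so $r\ge11\eps$. If $b<x$,
then by Claim~\ref{cl:structure} the block has two elements and $L>18/11$.

Suppose that the block has two elements. Put $\sigma=2-L$ and $\tau=\eps(1-r)$.
After clearing denominators, \eqref{eq:hard} becomes
$(77+2\sigma)\tau\le20\sigma(1-\sigma)$. As $0<\sigma\le1$, it suffices to have
$4\tau/\sigma\le1-\sigma$. Now $4\tau/\sigma\le\min\{4\eps,\sigma\}$. If
$r\ge11\eps$, then $4\eps\le r-\eps=1-\sigma$. If $L>18/11$, then
$\sigma\le1-\sigma$.

Suppose that the block has at least three elements. Then $11\eps\le r\le0.2$ by
\eqref{eq:three}, and every weight in it is at least $L-m\ge r-0.1$. For
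$w\le0.2$,
\[
g(w)=2\operatorname{artanh}\frac{5w}{11+4w}\le\frac{1.003\,w}{1.1+0.4w}.
\]
So the sum of $g$ over the elements other than the largest is at most
\[
\frac{1.003\,r}{1.06+0.4r}\le\frac r{20}+\frac r{1.1+0.5r}
\le\frac r{20}+\log\Bigl(1+\frac{10r}{11}\Bigr)\le0.55\eps+\log(1+r-\eps).
\]
The first inequality follows from $0.0433+0.1015r\le0.0583+0.0485r$. The last
holds because its right side decreases in $\eps$, and there is equality at
$\eps=r/11$. Adding $g(b)\le\log2-0.55\eps$ gives \eqref{eq:hard}.
\end{proof}

This proves \eqref{eq:goal}. Hence there are no exceptional frames, and
Theorem~\ref{thm:main} follows from Lemma~\ref{lem:reduction}. \qed

\subsection{Marginal densities}
The reduction to uniform variables is known, see \cite{Rog,LPP,MMX}. We include
the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Write the density of $X_i$ as $M_if_i$, where $0\le f_i\le1$, and put
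$a_i=1/(2M_i)$. Let $H$ be the kernel of the projection. The marginal density at
$y$ is $\prod M_i$ times $\int_H\prod f_i(x_i+y_i)\,dx$. Coordinates that vanish
on $H$ contribute factors at most $1$, which we drop. By the
Brascamp--Lieb--Luttinger inequality \cite{BLL}, the integral does not decrease
if we set $y=0$ and replace each $f_i$ by its symmetric decreasing rearrangement.
This rearrangement is $\E\mathbf 1_{[-r_i,r_i]}$ for a random $r_i\ge0$ of mean
$a_i$. Taking the $r_i$ independent, we bound the integral by
$\E\vol{n-d}(\Pi_r\cap H)$. By Brunn's theorem, this volume is concave in each
$r_i$ separately. So the expectation is at most $\vol{n-d}(\Pi_a\cap H)$, and
Theorem~\ref{thm:main} applies. Equality holds at $y=0$ when $X_i$ is uniform in
$[-a_i,a_i]$ and $H$ is a maximizer.
\end{proof}

\appendix
\section{}\label{sec:app}

Below, $\eps=1-c$, so that
$-c\log c\le\eps(1-\eps/2-\eps^2/6-\eps^3/12)$. Recall that $m_0=e^{-0.27}$, and
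put
\[
p(w)=0.364w^2(1-w)-\min\{0.021w^2,\,0.0042\}.
\]

\begin{lemma}\label{lem:psi}
The following assertions hold.
\begin{enumerate}
\item If $w\ge m_0$, then $\psi(w)\ge\chi(w)$.
\item If $w\le m_0$, then either $\psi(w)\ge\chi(m_0)$, or $w\le0.69$ and
$\psi(w)\ge wp(w)$.
\item If $0\le u\le\log(20/11)$ and $u\le w\le0.69$, then $p(w)\ge u^2/8$. If in
addition $u\le1/2$ or $w\ge0.64$, then $p(w)\ge u^2e^{-u}/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\rho(c)\ge-c\log c-0.73\eps$. For $\eps\le1/4$, this follows from
$0.003-0.046\eps+0.43\eps^2>0$. For $\eps\ge1/4$, it follows from
$0.364c^3\ge0.364(\frac{20}{27}-\frac43\eps)\ge0.27-\eps/2$. Therefore
$c\chi(w/c)+\rho(c)\ge\chi(w)+\eps(\log w+0.27)$.

(2) We bound $c\chi(w/c)+\rho(c)$ from below. For $c\ge m_0$, it is at least
$\psi(m_0)\ge\chi(m_0)$. The function $\rho$ increases on $[0,3/4]$ and decreases
afterwards, and
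\[
\min\{\rho(0.69),\rho(m_0)\}>0.037,\qquad\chi(m_0)<0.0334.
\]
So for $w\le c\le m_0$ we get at least $\min\{\rho(w),\chi(m_0)\}$. For $c\le w$,
we have $c\chi(w/c)\ge(w-c)^2/(2w)$, and
$\rho'\le\min\{0.20475w,\,0.091\}$ on $[0,w]$. Minimizing the resulting quadratic
gives the bound $\rho(w)-w\min\{0.021w^2,0.0042\}$. It equals $wp(w)$ for
$w\le0.69$, and it exceeds $0.0337$ for $0.69\le w\le m_0$.

(3) The function $p$ increases on $[0,2/3]$ and decreases afterwards. Both
$p(0.64)$ and $p(0.69)$ exceed $0.0494$, while $u^2/8\le u^2e^{-u}/4<0.0492$. It
remains to note that $p(u)\ge u^2(0.343-0.364u)$. The last factor is at least
$1/8$ for $u\le\log(20/11)$, and at least $e^{-u}/4$ for $u\le1/2$.
\end{proof}

\begin{lemma}\label{lem:g}
For $0<c\le1$ and $w>0$,
\[
c\log(2w)+\tfrac12\bigl(-c\log c-\rho(c)+G(c)-\phi(c)\bigr)\le g(w).
\]
\end{lemma}
\begin{proof}
Since $c\le1$, we may assume $w\le1$. The weighted arithmetic--geometric mean
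inequality gives $c\log(2w)+G(c)\le\log(1+w)$; the case $c\ge1/2$ follows from
$c=1/2$. Put $\ell(w)=2g(w)-\log(1+w)$. Then $\ell(0)=0$, $\ell(1)=\log2$ and
$\ell'(1)=0.6$. Also $\ell'''>0$ on $[0,1]$, because $4(9/11)^3>2$. By Hermite
interpolation,
\[
\ell(w)\ge Q(w):=w\log2+\gamma w(1-w),\qquad\gamma=\log2-0.6.
\]
So it suffices to prove that
\[
V(c):=\max_{0<w\le1}\bigl(c\log(2w/c)-Q(w)\bigr)\le\rho(c)+\phi(c).
\]
Note that $wQ'(w)$ increases from $0$ to $0.6$ on $[0,1]$.

If $c\ge0.6$, the maximum is at $w=1$, and $V(c)=-c\log c-\eps\log2$. Then
$(\rho+\phi-V)/\eps$ is at least $0.012-0.138\eps+0.43\eps^2$ for $\eps\le1/4$,
and at least $0.103-0.684\eps+1.146\eps^2$ for $1/4\le\eps\le0.4$. Both
quadratics have negative discriminant.

If $c\le0.6$, the maximum is at the point where $wQ'(w)=c$. The derivative of
$V(c)/c$ equals $\gamma/Q'(w)^2$, which increases with $c$. So $V(c)/c$ is
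convex. Its limit at $0$ is $\log(2/Q'(0))-1<-0.066$, and its value at $0.6$ is
less than $0.049$. Hence $V(c)/c\le-0.066+0.192c$. For $c\le1/2$, this gives
$(\rho+\phi-V)/c\ge0.182c^2-0.1c+0.02>0$. On $[0.5,0.6]$ we have $\phi\ge0$, and
the concave function $\rho(c)/c=0.364c^2(1-c)$ exceeds $-0.066+0.192c$ at both
ends.
\end{proof}

\end{document}
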